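# A short proof of the second-order estimate for positive weighted $p$-harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhang and Zhou proved a quantitative $W^{1,2}$ estimate for $|\nabla\ln w|^{(p-\gamma)/2}\nabla\ln w$, where $w$ is a positive weighted $p$-harmonic function, $\mathrm{Ric}_h^N\ge-\kappa$, and $\gamma<3+\frac{p-1}{N-1}$. We derive their theorem in its full range from one divergence computation and one integration by parts. The proof uses neither a regularized equation nor the Cheng–Yau gradient estimate. It also removes the factor $e^{\sqrt\kappa r}$ from the bound.

## 1. Introduction

Let $(M^n,g)$ be a complete Riemannian manifold with $n\ge2$. Let $h\in C^\infty(M)$ and $n\le N<\infty$. Write
$$
d\mu=e^{-h}d\mathrm{vol}_g,\qquad \operatorname{div}_hX=\operatorname{div}X-\langle\nabla h,X\rangle,
$$
$$
\mathrm{Ric}_h=\mathrm{Ric}+\nabla^2h,\qquad \mathrm{Ric}_h^N=\mathrm{Ric}_h-\frac{dh\otimes dh}{N-n}.
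$$
When $N=n$, the function $h$ is constant by convention, and terms with denominator $N-n$ are omitted. All integrals over subsets of $M$ are taken with respect to $\mu$.

A function $w\in W^{1,p}_{\rm loc}(\Omega)$ is *weighted $p$-harmonic* in a domain $\Omega\subset M$ if $\operatorname{div}_h(|\nabla w|^{p-2}\nabla w)=0$ weakly.

**Theorem.** *Suppose $\mathrm{Ric}_h^N\ge-\kappa$ with $\kappa\ge0$. Let $1<p<\infty$ and $\gamma<3+\frac{p-1}{N-1}$. Let $w$ be a positive weighted $p$-harmonic function in $\Omega$, and set*
$$
V=|\nabla\ln w|^{\frac{p-\gamma}2}\nabla\ln w,
$$
*with $V=0$ where $\nabla w=0$. Then $V\in W^{1,2}_{\rm loc}(\Omega)$, and whenever $B(z,2r)\Subset\Omega$,*
$$
\frac1{\mu(B(z,r))}\int_{B(z,r)}|\nabla V|^2\le C(N,p,\gamma)\left(\frac{1+\sqrt\kappa\,r}{r}\right)^{p-\gamma+4}.\tag{1}
$$
*In particular, if $1<p<3+\frac2{N-2}$ (any $p>1$ when $N=2$), one may take $\gamma=p$. Then $\nabla^2\ln w\in L^2_{\rm loc}(\Omega)$, and the mean of $|\nabla^2\ln w|^2$ over $B(z,r)$ is at most $C(N,p)(r^{-1}+\sqrt\kappa)^4$.*

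### Previous results

Liu, Zhang and Zhou [LZZ, Theorems 1.1 and 1.2] proved this theorem for $B(z,4r)\Subset\Omega$, with an additional factor $e^{\sqrt\kappa r}$ in (1). Theirs is the only proof I know of on manifolds in the full range of exponents. It has three main parts.

1. It solves a family of regularized Dirichlet problems and uses the $C^{1,\alpha}$ convergence of their solutions.
2. It combines an integrated Bochner formula with a matrix inequality, and analyses a quadratic form that depends on the regularization parameter.
3. It applies the pointwise Cheng–Yau type estimate of Wang–Zhang [WZ] and Dung–Dat [DD]. That estimate rests on a local Sobolev inequality and Moser iteration.

In $\mathbb R^n$, the corresponding regularity is due to Manfredi–Weitsman [MW] for $\gamma=p$, and to Dong–Peng–Zhang–Zhou [DPZZ] and Sarsa [S] for general $\gamma$. A recent preprint of Kim [K] enlarges the Euclidean range when $n\ge3$ and $p>2$. Benatti and Violo [BV] prove second-order estimates on RCD spaces for a restricted range of $p$.

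### What is new

The contribution is a proof that dispenses with the three parts above. We compute the divergence of one vector field on the set $\{\nabla w\ne0\}$, where $w$ is already smooth. Integration gives a single inequality, Lemma 2, valid for every exponent above the threshold of the theorem.

We use this inequality twice. With a large exponent it bounds the first-order terms, which replaces the Cheng–Yau estimate. With the exponent $p-\gamma+2$ it bounds the second-order terms. A cutoff on a thin annulus removes the exponential factor.

The individual devices have precedents.

- Splitting the Hessian along level sets, and using vector fields like our $W$, is standard in work on monotonicity formulas for $p$-capacitary potentials [FMP, AFM, BPP]. The same threshold appears in [BPP].
- A Euclidean version of our divergence formula, for $|\nabla w|$ in place of $|\nabla\ln w|$, is [K, Lemma 3.1].
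- Truncation near the critical set is used in [DD, AFM, K].
- The favourable sign at large exponents is the starting point of the Moser iteration in [WZ, DD].

No result of these papers is used below.

### Classical facts used

We quote two results. Interior regularity and volume comparison are also inputs to [LZZ].

**Interior regularity** [Di, T]. A weighted $p$-harmonic function is $C^1$. By standard elliptic theory, it is smooth on the open set where its gradient does not vanish. We need no quantitative form of this fact.

**Bishop–Gromov comparison** [Q, BQ]. Assume $\mathrm{Ric}_h^N\ge-\kappa$. Put $\lambda=\sqrt{\kappa/(N-1)}$ and $J(t)=\lambda^{-1}\sinh\lambda t$, with $J(t)=t$ if $\kappa=0$. Then $\mu(B(z,r))/\int_0^rJ^{N-1}dt$ is nonincreasing in $r$.

Since $e^{-\lambda t}J(t)/t$ is nonincreasing, we have $J(Rt/r)\le (R/r)e^{\lambda(R-r)}J(t)$ for $0<t\le r\le R$. Hence
$$
\mu(B(z,R))\le (R/r)^N e^{\sqrt{(N-1)\kappa}\,(R-r)}\,\mu(B(z,r)).\tag{2}
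$$

## 2. The divergence computation

Set
$$
\theta=\frac{p-1}{N-1},\qquad m=p-1-\theta\ge0,\qquad q=p-\gamma+2.
$$
The hypothesis on $\gamma$ says exactly that $q>m$.

The function $s=|\nabla\ln w|$ is continuous on $\Omega$. In this section we work on the open set $G=\{s>0\}$, where everything is smooth. Define a unit vector field $\nu$, a vector field $a\perp\nu$ and a function $b$ by
$$
\nabla\ln w=s\nu,\qquad \nabla\ln s=a+b\nu .
$$
Thus $V=s^{q/2}\nu$ on $G$.

Since $|\nu|=1$, we have $\nabla_X\nu\perp\nu$ for every $X$. Moreover, the Hessian
$$
\nabla^2\ln w\,(X,Y)=X(s)\langle\nu,Y\rangle+s\langle\nabla_X\nu,Y\rangle
$$
is symmetric. Taking $X,Y\perp\nu$ shows that $S:X\mapsto\nabla_X\nu$ is a symmetric endomorphism of $\nu^\perp$. Taking $X=\nu$ and $Y\perp\nu$ shows that $\nabla_\nu\nu=a$. Consequently,
$$
\operatorname{div}\nu=\operatorname{tr}S,\qquad \operatorname{tr}(\nabla\nu\circ\nabla\nu)=|S|^2,\qquad |\nabla\nu|^2=|S|^2+|a|^2.\tag{3}
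$$
The equation for $w$ reads $\operatorname{div}_h\big((ws)^{p-1}\nu\big)=0$, that is,
$$
H:=\operatorname{div}_h\nu=-(p-1)(b+s).\tag{4}
$$
With $I$ the identity of $\nu^\perp$, define
$$
W=a+(p-1)b\nu,\qquad D=\langle W,\nabla\ln s\rangle=|a|^2+(p-1)b^2,\qquad T=S+\theta(b+s)I.
$$

**Lemma 1.** *For every $\delta>0$, we have on $G$*
$$
\operatorname{div}_hW\ge|T|^2-(m+\delta)D+\sigma s^2-\kappa,\qquad\text{where }\ \sigma=(p-1)\Big(\theta-\frac{p^2}{4\delta}\Big).
$$

*Proof.* Commuting covariant derivatives and using (3) gives
$$
\operatorname{div}(\nabla_\nu\nu)=\nabla_i(\nu^j\nabla_j\nu^i)=|S|^2+\nu(\operatorname{div}\nu)+\mathrm{Ric}(\nu,\nu).
$$
Subtracting $\langle\nabla h,\nabla_\nu\nu\rangle=\nu(\nu(h))-\nabla^2h(\nu,\nu)$, we obtain
$$
\operatorname{div}_ha=|S|^2+\nu(H)+\mathrm{Ric}_h(\nu,\nu).
$$
By (4), $\nu(H)=-(p-1)(\nu(b)+bs)$. Also $\operatorname{div}_h(b\nu)=\nu(b)+bH$. The terms $\nu(b)$ therefore cancel in $\operatorname{div}_hW$, leaving
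$$
\operatorname{div}_hW=|S|^2+\mathrm{Ric}_h(\nu,\nu)+(p-1)b(H-s).\tag{5}
$$

Put $t=H/(N-1)=-\theta(b+s)$. Then $T=S-tI$ and $\operatorname{tr}S=(N-1)t+\nu(h)$. Hence
$$
\begin{aligned}
|T|^2+(N-1)t^2&=|S|^2-2t\,\nu(h)-(N-n)t^2\\
&\le|S|^2+\frac{\nu(h)^2}{N-n}\\
&\le|S|^2+\mathrm{Ric}_h(\nu,\nu)+\kappa .
\end{aligned}
$$
Insert this into (5), and use
$$
(N-1)t^2=(p-1)\theta(b+s)^2,\qquad b(H-s)=-(p-1)b^2-pbs .
$$
The result is
$$
\operatorname{div}_hW\ge|T|^2+(p-1)\big[-mb^2+(2\theta-p)bs+\theta s^2\big]-\kappa .
$$
Since $0<\theta<p$, we have $|(2\theta-p)bs|\le p|b|s\le\delta b^2+\frac{p^2}{4\delta}s^2$. Together with $(p-1)b^2\le D$, this proves the lemma. $\square$

## 3. The integration by parts

For $k>m$, let $\delta_k=(k-m)/3$, and let $\sigma_k$ be the value of $\sigma$ in Lemma 1 for $\delta=\delta_k$. The number $\sigma_k$ may be negative, but it is positive for large $k$.

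**Lemma 2.** *For every $k>m$ and every Lipschitz function $\phi$ with compact support in $\Omega$,*
$$
\int_Gs^k\big(|T|^2+\delta_kD\big)\phi^2+\sigma_k\int_\Omega s^{k+2}\phi^2\le\int_\Omega s^k\Big(\kappa\phi^2+\frac p{\delta_k}|\nabla\phi|^2\Big).
$$

*Proof.* For $\varepsilon>0$, let $\psi=(s^k-\varepsilon)_+$ and $G_\varepsilon=\{s^k>\varepsilon\}$. Since $s$ is continuous on $\Omega$ and smooth on $G$, the field $\psi\phi^2W$ is Lipschitz with compact support in $G$. We have $\nabla\psi=ks^k\nabla\ln s$ on $G_\varepsilon$, and $\nabla\psi=0$ almost everywhere outside $G_\varepsilon$. The divergence theorem gives
$$
0=\int_{G_\varepsilon}\Big(\psi\phi^2\operatorname{div}_hW+ks^kD\phi^2+2\psi\phi\langle W,\nabla\phi\rangle\Big).
$$
Note that $0\le\psi\le s^k$ and $|W|^2=|a|^2+(p-1)^2b^2\le pD$. So Lemma 1 and Young's inequality give, respectively,
$$
\psi\operatorname{div}_hW\ge\psi\big(|T|^2+\sigma_ks^2\big)-s^k\big((m+\delta_k)D+\kappa\big),
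$$
$$
2\psi\phi\langle W,\nabla\phi\rangle\ge-s^k\Big(\delta_kD\phi^2+\frac p{\delta_k}|\nabla\phi|^2\Big).
$$
Since $k-m-2\delta_k=\delta_k$, it follows that
$$
\int_{G_\varepsilon}\big(\psi|T|^2+\delta_ks^kD\big)\phi^2+\sigma_k\int_\Omega\psi s^2\phi^2\le\int_\Omega s^k\Big(\kappa\phi^2+\frac p{\delta_k}|\nabla\phi|^2\Big).
$$
Let $\varepsilon\downarrow0$ and apply monotone convergence to each integral on the left. The second has a finite limit because $s$ is bounded on $\operatorname{supp}\phi$. $\square$

## 4. Proof of the theorem

Below, $C$ denotes constants that depend only on $N,p,\gamma$. Let $B(z,2r)\Subset\Omega$, and put
$$
\Lambda=\frac1r+\sqrt\kappa,\qquad R=r+\frac1\Lambda\le2r,\qquad B=B(z,r),\qquad B'=B(z,R).
$$
Since $\sqrt\kappa\,(R-r)\le1$, inequality (2) gives
$$
\mu(B')\le2^Ne^{\sqrt{N-1}}\mu(B).\tag{6}
$$

Let $\eta=\min\{1,\Lambda(R-d(z,\cdot))_+\}$. Then $\eta=1$ on $B$, $\eta=0$ outside $B'$, and $|\nabla\eta|\le\Lambda$. Apply Lemma 2 with $\phi=\eta^{1+k/2}$, use $\kappa\le\Lambda^2$, and divide by $\Lambda^{k+2}$. In terms of the bounded function $f=s\eta/\Lambda$, we obtain for every $k>m$
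$$
\Lambda^{-k-2}\int_{B\cap G}s^k\big(|T|^2+\delta_kD\big)+\sigma_k\int_{B'}f^{k+2}\le C_k\int_{B'}f^k,\tag{7}
$$
where $C_k=1+p(1+k/2)^2/\delta_k$.

**Step 1: a large exponent.** Take $k=\ell:=q+p^2/\theta$. Then $\delta_\ell>p^2/(3\theta)$, so $\sigma_\ell>(p-1)\theta/4>0$. Drop the first term of (7) and apply Hölder's inequality:
$$
\int_{B'}f^{\ell+2}\le C\int_{B'}f^\ell\le C\Big(\int_{B'}f^{\ell+2}\Big)^{\frac\ell{\ell+2}}\mu(B')^{\frac2{\ell+2}}.
$$
Thus $\int_{B'}f^{\ell+2}\le C\mu(B')$. Both $f^q$ and $f^{q+2}$ are at most $1+f^{\ell+2}$, so (6) gives
$$
\int_{B'}\big(f^q+f^{q+2}\big)\le C\mu(B).\tag{8}
$$

**Step 2: the exponent $q$.** On $G$ we have $V=s^{q/2}\nu$ and $S=T-\theta(b+s)I$. By (3),
$$
|\nabla V|^2=s^q\Big(\frac{q^2}4\big(|a|^2+b^2\big)+|a|^2+|S|^2\Big)\le Cs^q\big(|T|^2+\delta_qD+s^2\big).
$$
Now use (7) with $k=q$, the identity $s=\Lambda f$ on $B$, and (8):
$$
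\int_{B\cap G}|\nabla V|^2\le C\Lambda^{q+2}\int_{B'}\big(f^q+f^{q+2}\big)\le C\Lambda^{q+2}\mu(B).\tag{9}
$$

**Step 3: the critical set.** Let $V_\varepsilon=(s^{q/2}-\varepsilon)_+\nu$ on $G$, and $V_\varepsilon=0$ on $\Omega\setminus G$. This field vanishes in a neighbourhood of $\Omega\setminus G$, so it is locally Lipschitz in $\Omega$. Also $|V_\varepsilon-V|\le\varepsilon$.

Almost everywhere outside $\{s^{q/2}>\varepsilon\}$ we have $\nabla V_\varepsilon=0$. On that set, $\nabla V_\varepsilon=\nabla V-\varepsilon\nabla\nu$ and
$$
|\nabla V_\varepsilon|^2=|\nabla s^{q/2}|^2+(s^{q/2}-\varepsilon)^2|\nabla\nu|^2\le|\nabla V|^2 .
$$
By (9) and dominated convergence, $\nabla V_\varepsilon\to\mathbf 1_G\nabla V$ in $L^2(B)$. Hence $V\in W^{1,2}(B)$, with weak derivative $\mathbf 1_G\nabla V$.

Such balls $B$ cover $\Omega$, so $V\in W^{1,2}_{\rm loc}(\Omega)$. Since $q+2=p-\gamma+4$, estimate (9) is (1).

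Finally, the choice $\gamma=p$ is admissible exactly when $(p-1)(N-2)<2(N-1)$. This is the range of $p$ stated in the theorem. $\blacksquare$

**Remark.** The right side of (1) is comparable to $r^{-q-2}+\kappa^{(q+2)/2}$, and both terms are needed, already for $N=n$.

- For $w=x_1$ on a Euclidean half-space, $|\nabla V|^2=\frac{q^2}4x_1^{-q-2}$. This is comparable to $r^{-q-2}$ on $B(3re_1,r)$.
- In the upper half-space model of hyperbolic space with $\mathrm{Ric}=-\kappa$, the function $w=x_n^{(n-1)/(p-1)}$ is $p$-harmonic. It has $s=\sqrt{(n-1)\kappa}/(p-1)$ and $|\nabla\nu|^2=\kappa$. Hence $|\nabla V|^2=c\,\kappa^{(q+2)/2}$ everywhere, with $c=c(n,p,q)>0$.
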